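# A short proof of non-perturbative localization for quasi-periodic block Jacobi operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han and Schlag proved that an analytic quasi-periodic block Jacobi operator with non-vanishing Lyapunov exponents is Anderson localized for almost every frequency. We give a short, self-contained proof for every block size and any number of frequencies. It uses no Green's functions, no avalanche principle and no semi-algebraic geometry. These are replaced by an inequality in exterior algebra and by the fact that a holomorphic map is nearly constant on most small polydiscs.

## 1. Introduction

Let $B,V:\mathbb T^b\to \mathrm{Mat}(d,\mathbb C)$ be real analytic, with $V$ Hermitian and $B$ invertible everywhere. For $\theta,\omega\in\mathbb T^b$ consider the operator on $\ell^2(\mathbb Z,\mathbb C^d)$ given by
$$(H_{\theta,\omega}\Phi)_k=B(\theta+(k+1)\omega)\Phi_{k+1}+B(\theta+k\omega)^*\Phi_{k-1}+V(\theta+k\omega)\Phi_k .$$
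Let $L_1\ge\dots\ge L_{2d}$ be the Lyapunov exponents of its transfer matrices, defined in Section 2. The exponent $L_d=L_d(\omega,E)$ is the smallest non-negative one.

**Theorem.** *Fix $\theta_0\in\mathbb T^b$. For almost every $\omega\in\mathbb T^b$ the following holds. If $E\in\mathbb R$ and $L_d(\omega,E)>0$, then every polynomially bounded solution of $H_{\theta_0,\omega}\Phi=E\Phi$ satisfies*
$$\limsup_{|k|\to\infty}\frac{\log\|\Phi_k\|}{|k|}\le -L_d(\omega,E).$$
*Moreover, $H_{\theta_0,\omega}$ has pure point spectrum, with exponentially decaying eigenfunctions, in $\{E:L_d(\omega,E)>0\}$.*

In particular, if $L_d\ge\gamma>0$ for all $E$ and $\omega$, then $H_{0,\omega}$ is Anderson localized for almost every $\omega$. This is the main theorem of Han and Schlag [HS2, Theorem 1.1].

### Previous results

The scalar Schrödinger case is due to Bourgain and Goldstein [BG]; see [B, Chapter 10] for general $b$. Bourgain and Jitomirskaya [BJ] and Klein [K] treated one-frequency block operators at large coupling. The general case was proved in [HS2], building on [HS1], and I know of no other proof of it. The recent results [CSZ, LWYZ] allow a fixed Diophantine frequency, but they are perturbative and do not cover this theorem.

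The proof in [HS2] has two parts.

1. It estimates Green's functions with periodic boundary conditions. This needs a long computation of minors and a lower bound on determinants. The lower bound comes from a multiscale induction that uses large deviation theorems and the avalanche principle.
2. It removes resonant frequencies by the semi-algebraic method of [BG, B]. This uses a quantitative Tarski–Seidenberg theorem and the Yomdin–Gromov parametrization with the polynomial bounds of [BN].

### What is new

The contribution is the proof, which replaces both parts.

The first part is replaced by Lemma 2, an inequality for two arbitrary matrices. It turns a lower bound on the norm of one exterior power of the transfer matrix directly into decay of solutions.

The second part is replaced by Lemma 6 and Proposition 7. Near most frequencies, the finite-volume eigenvalues are holomorphic, and the exterior power at such an eigenvalue, viewed as a function of the phase, hardly depends on the frequency. One application of Cartan's estimate then removes the resonances. This also gives a proof of the Bourgain–Goldstein theorem, for any $b$, without semi-algebraic sets.

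No large deviation theorem is assumed. The only outside inputs are textbook facts such as Harnack's inequality, the three-lines theorem and Weyl's equidistribution theorem.

The outer scheme is that of [BG]: approximate the energy by a finite-volume eigenvalue, then treat $\omega$ as a slow variable and $k\omega$ as a fast one. Neighbouring exterior powers also govern the estimates of [HS1, HS2]. Our use of a discriminant is related to the use of resultants in [GS]. Lemma 6 is in the spirit of an estimate of Donnelly and Fefferman [DF]. The final iteration is standard; compare [MS] for random operators.

## 2. Preliminaries

Translating $B$ and $V$, we take $\theta_0=0$. On $\mathbb C^b$ and $\mathbb T^b$ we use the maximum norm $|\cdot|$. We write $D(x,r)$ for the open polydisc of radius $r$ about $x$, and $\mathbb T^b_s=\{z\in\mathbb C^b/\mathbb Z^b:|\operatorname{Im}z|<s\}$. Other vectors carry the Euclidean norm, and matrices the operator norm.

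### Transfer matrices

Put
$$M(\theta)=\begin{pmatrix}E-V(\theta)&-I\\ I&0\end{pmatrix}\begin{pmatrix}B(\theta)^{-1}&0\\0&B(\theta)^*\end{pmatrix},\qquad M_n(\theta)=M(\theta+(n-1)\omega)\cdots M(\theta).$$
If $H_{0,\omega}\Phi=E\Phi$, then $\Psi_k=(B(k\omega)\Phi_k,\Phi_{k-1})$ satisfies $\Psi_{k+n}=M_n(k\omega)\Psi_k$. The exponents are defined by
$$\Lambda_j=L_1+\dots+L_j=\lim_{n\to\infty}\frac1n\int_{\mathbb T^b}\log\|\wedge^jM_n(\theta)\|\,d\theta,\qquad \Lambda_0=0 .$$
By subadditivity the limit is also the infimum.

For real parameters both factors of $M$ are complex symplectic. Hence the singular values of $M_n$ come in reciprocal pairs, so that $\|\wedge^dM_n\|\ge1$ and $\Lambda_{d\pm1}=\Lambda_d-L_d$.

The proof is organized around three quantities:
$$A_n(\theta,\omega,E)=\wedge^dM_{2n}(\theta-n\omega),\qquad S_n(\omega,E)=\max_{\theta\in\mathbb T^b}\|A_n(\theta,\omega,E)\|,$$
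$$\delta_n(\theta,\omega,E)=\log S_n(\omega,E)-\log\|A_n(\theta,\omega,E)\|.$$
We call $\delta_n$ the *deficit*.

Choose $\eta>0$ such that $B,B^{-1},B^*,V$ have bounded holomorphic extensions to $\mathbb T^b_{2\eta}$. Fix an integer $R\ge1+\sup\|V\|+2\sup\|B\|$, with suprema over this strip. Since $R$ can be arbitrarily large, it suffices to consider $|E|\le R$. Constants $C,c>0$ depend only on $B,V,\eta,R$.

The function $A_n$ is holomorphic in all its arguments. For $|\operatorname{Im}\theta|\le\eta$, $|\operatorname{Im}\omega|<\eta/n$ and complex $|E|\le R$, it satisfies
$$\|A_n\|+\|\partial_EA_n\|\le e^{Cn},\tag{1}$$
$$\|A_n(\theta,\omega,E)\|\le \max(1,S_n(\omega,E))\,e^{Cn|\operatorname{Im}\theta|}.\tag{2}$$
Here (1) holds because $A_n$ is a product of $2n$ bounded factors. To get (2), apply the three-lines theorem and (1) to $\zeta\mapsto A_n(x+\zeta y,\omega,E)$ on $0\le\operatorname{Im}\zeta\le\eta$, where $x,y$ are real and $|y|=1$.

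For real $\theta,\omega,E$ and $l\in\mathbb Z$ we also have
$$\|A_n\|\ge1,\qquad \|A_n(\theta+l\omega,\omega,E)\|\ge e^{-C|l|}\|A_n(\theta,\omega,E)\|.\tag{3}$$
Indeed, a shift by $\omega$ adds one factor and removes another, and the factors have bounded inverses.

### Dense orbits

Let $a=2b+2$. Call $\omega$ *$q$-dense* if, for each $\theta\in\mathbb T^b$, any $q^a$ consecutive integers include a $k$ with $\operatorname{dist}(k\omega,\theta)\le1/q$. By translation, it is enough to check this for the integers $1,\dots,q^a$.

**Lemma 1.** *Almost every $\omega$ is $q$-dense for all large integers $q$.*

*Proof.* Let $Q$ be the cube of side $1/q$ centred at $0$. For uniformly random $(\theta,\omega)$, the points $k\omega-\theta$, $1\le k\le q^a$, are uniform and pairwise independent. By Chebyshev's inequality they all miss $Q$ with probability at most $q^{b-a}$.

If $\omega$ is not $q$-dense, they all miss $Q$ for every $\theta$ in some translate of $Q$. So such $\omega$ form a set of measure at most $q^{2b-a}=q^{-2}$. Apply the Borel–Cantelli lemma. ∎

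## 3. A small deficit forces decay

**Lemma 2.** *Let $X,Y\in\mathrm{Mat}(2d,\mathbb C)$, $u\in\mathbb C^{2d}$, $v=Yu$ and $w=Xv$. Then*
$$\|\wedge^d(XY)\|\,\|v\|\le\|\wedge^{d-1}X\|\,\|\wedge^dY\|\,\|w\|+\|\wedge^dX\|\,\|\wedge^{d+1}Y\|\,\|u\|.$$

*Proof.* Assume $v\neq0$. Let $e_v$ be the operator $\xi\mapsto v\wedge\xi$ on the exterior algebra. In an orthonormal basis containing $v/\|v\|$, one sees that $\|e_v\|=\|v\|$ and $e_ve_v^*+e_v^*e_v=\|v\|^2I$. Also
$$(\wedge^dX)e_v=e_w(\wedge^{d-1}X),\qquad e_v(\wedge^dY)=(\wedge^{d+1}Y)e_u .$$
Inserting $e_ve_v^*+e_v^*e_v$ between $\wedge^dX$ and $\wedge^dY$ gives
$$\|v\|^2\wedge^d(XY)=e_w(\wedge^{d-1}X)e_v^*(\wedge^dY)+(\wedge^dX)e_v^*(\wedge^{d+1}Y)e_u .$$
Take norms and divide by $\|v\|$. ∎

For the rest of this section, fix a real $E$ and an $\omega$ that is $q$-dense for all large $q$.

**Lemma 3.** *As $n\to\infty$, uniformly in $k\in\mathbb Z$ and in the solution,*
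$$\|\Psi_k\|\le \exp\big(-nL_d+\delta_n(k\omega,\omega,E)+o(n)\big)\max(\|\Psi_{k-n}\|,\|\Psi_{k+n}\|).$$

*Proof.* We first recall the proof of the uniform upper bound of [F]. Let $f_n=\log\|\wedge^jM_n\|$. Cut the product into blocks of length $p$, and average over the $p$ possible positions of the cuts. This gives
$$f_n(\theta)\le\frac1p\sum_{i=0}^{n-1}f_p(\theta+i\omega)+Cp .$$
The orbit of $\omega$ is dense, so the Birkhoff averages of the continuous function $f_p$ converge uniformly to $\int f_p$. Letting $n\to\infty$ and then $p\to\infty$ yields $\sup_\theta f_n\le n\Lambda_j+o(n)$.

Now apply Lemma 2 with $X=M_n(k\omega)$, $Y=M_n((k-n)\omega)$ and $u=\Psi_{k-n}$. Both coefficients on the right are at most $e^{n(2\Lambda_d-L_d)+o(n)}$. The coefficient on the left is $S_ne^{-\delta_n(k\omega,\omega,E)}$, and $\log S_n\ge\int\log\|A_n\|\,d\theta\ge2n\Lambda_d$. ∎

Let $H_N(\omega)$ be the restriction of $H_{0,\omega}$ to $[-N,N]$.

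**Lemma 4.** *Suppose $L_d(\omega,E)>0$ and $H_{0,\omega}\Phi=E\Phi$ has a polynomially bounded solution $\Phi\ne0$. Then for all large $n$, with $N=n^{5a}$,*
$$\operatorname{dist}\big(E,\sigma(H_N(\omega))\big)\le e^{-n^2}.\tag{4}$$

*Proof.* Put $p=n^3$, and let $\theta^*$ maximize $\|A_p(\cdot,\omega,E)\|$ on $\mathbb T^b$. By (2), $\|A_p\|\le CS_p$ for $|\operatorname{Im}\theta|\le1/p$. By Cauchy's estimate, $A_p$ is $CpS_p$-Lipschitz on $\mathbb T^b$. Hence, for large $n$, we have $\delta_p\le\log2$ within distance $n^{-4}$ of $\theta^*$.

Since $\omega$ is $n^4$-dense, there are $k_-\in[-n^{4a},-1]$ and $k_+\in[1,n^{4a}]$ with $k_\pm\omega$ in this neighbourhood. Lemma 3 at scale $p$ and the polynomial bound give $\|\Psi_{k_\pm}\|\le e^{-n^3L_d/2}$.

Let $\Phi'$ equal $\Phi$ on $[k_-,k_+-1]$ and vanish elsewhere. Then
$$\|(H_N(\omega)-E)\Phi'\|\le C(\|\Psi_{k_-}\|+\|\Psi_{k_+}\|),\qquad \|\Phi'\|\ge\|(\Phi_{-1},\Phi_0)\|>0 .$$
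As $H_N(\omega)$ is Hermitian, (4) follows for large $n$. ∎

## 4. Two lemmas from complex analysis

The first is a classical form of Cartan's estimate.

**Lemma 5.** *Let $x\in\mathbb R^b$ and $K,\lambda>0$. Let $g$ be a holomorphic matrix-valued function on $D(x,4r)$ with $\|g\|\le1$ and $\|g(x)\|\ge e^{-K}$. Then*
$$\operatorname{mes}\{y\in\mathbb R^b:|y-x|\le r,\ \|g(y)\|\le e^{-\lambda}\}\le C_b\,r^be^{-\lambda/(4K)}.$$

*Proof.* Composing with a linear functional of norm one, we may assume $g$ is scalar.

First let $b=1$, $x=0$, $r=1/4$. Write $g=f\prod_{i=1}^\nu\frac{z-z_i}{1-\bar z_iz}$, where the $z_i$ are the zeros of $g$ in $|z|\le1/2$. Then $|f|\le1$ and $e^{-K}\le2^{-\nu}|f(0)|$. So $\nu\le2K$, and Harnack's inequality for $-\log|f|$ gives $|f|\ge e^{-3K}$ on $|z|\le1/4$. By the arithmetic–geometric mean inequality, for $|t|\le 1/4$,
$$|g(t)|^{-1/(4K)}\le e\prod_{i}\Big(\frac2{|t-z_i|}\Big)^{1/(2\nu)}\le\frac e\nu\sum_i\Big(\frac2{|t-z_i|}\Big)^{1/2}.$$
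If $\nu=0$ the bound is simply $e$. Thus $\int_{-1/4}^{1/4}|g|^{-1/(4K)}dt$ is bounded by an absolute constant.

In general, apply this to $t\mapsto g(x+4rt\xi)$ for each real $\xi$ with $|\xi|=1$. Polar coordinates give $\int_{|y-x|\le r}|g|^{-1/(4K)}dy\le C_br^b$. Markov's inequality finishes the proof. ∎

The second lemma says that holomorphic maps are nearly constant near most real points. It is stated so as to cover maps that are only defined locally.

**Lemma 6.** *Let $U\le0$ be plurisubharmonic on $\mathbb T^b_s$ with $\int_{\mathbb T^b}U\ge-K$, and let $0<\varepsilon\le1/2$. Outside a set of measure at most $(2b+1)\varepsilon K$, every $x\in\mathbb T^b$ satisfies $U(x)>-\infty$ and has the following property.*

*Suppose $U=\log\|F\|+v$ on $D(x,2\varepsilon s)$, where $F$ is a holomorphic map into a Banach space, $\|F\|\le1$, and $v\le0$ is plurisubharmonic. Then*
$$\|F(z)-F(x)\|\le\tfrac12\|F(x)\|\qquad\text{for }z\in D(x,\varepsilon^2s/8).$$

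*Proof.* Let $\langle u\rangle_x$ be the volume average of $u$ over $D(x,\varepsilon s)$. Put
$$\kappa=(1+\varepsilon)^{-2b},\qquad T_xu=\kappa\langle u\rangle_x-u(x).$$
The functional $T_x$ is additive. It is non-negative on non-positive plurisubharmonic functions that are finite at $x$.

Let $\varphi(y)=\int_{\mathbb T^b}U(x+iy)\,dx$ for $|y|<s$. The function $\zeta\mapsto\int U(x+\zeta y)\,dx$ is subharmonic and depends only on $\operatorname{Im}\zeta$, so it is convex in $\operatorname{Im}\zeta$. Since $\varphi\le0$, this gives $\varphi(\varepsilon y)\le(1-\varepsilon)\varphi(0)$. By Fubini's theorem,
$$\int_{\mathbb T^b}T_xU\,dx\le\big(\kappa(1-\varepsilon)-1\big)\varphi(0)\le(2b+1)\varepsilon K .$$
So outside a set of the stated measure, $U(x)$ is finite and $T_xU\le1$.

Take such an $x$, and let $u=\log\|F\|$. Then $T_xu=T_xU-T_xv\le1$. For $z\in D(x,\varepsilon^2s)$ we have
$$D(x,\varepsilon s)\subset D(z,(1+\varepsilon)\varepsilon s)\subset D(x,2\varepsilon s).$$
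The sub-mean inequality on the middle polydisc, together with $u\le0$, gives
$$u(z)\le\kappa\langle u\rangle_x\le u(x)+1.$$
Hence $\|F(z)-F(x)\|\le4\|F(x)\|$ on $D(x,\varepsilon^2s)$. The Schwarz lemma now gives the claim. ∎

## 5. Removing resonant frequencies

For a large integer $q$ set
$$n=q^{a+1},\qquad N=n^{5a}.$$

**Proposition 7.** *For almost every $\omega$ and all large $q$,*
$$\delta_n(k\omega,\omega,E)\le 2n/\sqrt q$$
*for all integers $k$ with $N^{16}\le|k|\le N^{18}$ and all real $E$ satisfying (4).*

*Proof.* Throughout, $q$ is large.

**Step 1: split the eigenvalues.** The matrix $H_N(\omega)$ has size $m=d(2N+1)$. It extends holomorphically to $\mathbb T^b_{\eta/N}$, with norm at most $R-1$. Let $W=\operatorname{diag}(1,\dots,m)$ and $\tau=e^{-n^2}/m$.

The discriminant $\prod_{i<j}(E_i-E_j)^2$ of a matrix with eigenvalues $E_1,\dots,E_m$ is a homogeneous polynomial of degree $m(m-1)$ in the entries. So $\operatorname{disc}(H_N(\omega)+tW)$ is a polynomial in $t$ of that degree, with leading coefficient $\operatorname{disc}W\ge1$.

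For every $\zeta\in\mathbb C$, the mean of $\log|t-\zeta|$ over $[0,\tau]$ is at least $\log(\tau/(2e))$. Factoring the polynomial, we obtain, for every $\omega$,
$$\frac1\tau\int_0^\tau\log|\operatorname{disc}(H_N(\omega)+tW)|\,dt\ge m^2\log\frac{\tau}{2e}>-N^3 .$$
By Fubini's theorem we can fix $t\in[0,\tau]$ such that $\widetilde H(\omega)=H_N(\omega)+tW$ and $\Delta=\operatorname{disc}\widetilde H$ satisfy
$$\int_{\mathbb T^b}\log|\Delta|\,d\omega\ge-N^3.$$
On the strip, $\|\widetilde H-H_N\|\le e^{-n^2}$. So the eigenvalues $E_j(\omega)$ of $\widetilde H(\omega)$ satisfy $|E_j|\le R$, and $|\Delta|\le(2R)^{m^2}\le e^{N^3}$. The eigenvalues are real for real $\omega$.

**Step 2: freeze the slow variable.** We apply Lemma 6 twice, with $\varepsilon=N^{-4}$ and $K=3N^3$. Each application excludes a set of measure at most $C/N$.

First take $s=N^{-2}$ and the function $U_0=\log|\Delta|-N^3$, with $F=e^{-N^3}\Delta$ and $v=0$. For non-excluded $\omega_0$, the function $\Delta$ has no zero in $D(\omega_0,N^{-10}/8)$. On this polydisc the eigenvalues are simple, so they can be labelled as holomorphic functions. Consequently
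$$F_j(z)=A_n(\,\cdot\,,z,E_j(z))$$
is a holomorphic map into the continuous matrix functions on $\mathbb T^b$, with the supremum norm. Its norm is $S_n(z,E_j(z))$.

Next take $s=N^{-7}$ and
$$U(z)=U_0(z)+\sum_{j=1}^m\big(\log S_n(z,E_j(z))-N\big).$$
This does not depend on the labelling of the eigenvalues, and $e^U$ is continuous on $\mathbb T^b_s$. Near a point where $\Delta\ne0$, every term is plurisubharmonic. Where $\Delta=0$, we have $U=-\infty$ and the sub-mean inequality is trivial. So $U$ is plurisubharmonic on $\mathbb T^b_s$.

Every term of $U$ is non-positive, by Step 1 and (1). By (3), $\int_{\mathbb T^b} U\ge-2N^3-mN\ge-K$. Since $2\varepsilon s\le N^{-10}/8$, we may use Lemma 6 with $F=e^{-N}F_j$ and with $v$ the sum of the other terms.

We conclude that every $\omega_0$ outside a set of measure $C/N$ satisfies
$$\|F_j(z)-F_j(\omega_0)\|\le\tfrac12\|F_j(\omega_0)\|\qquad\text{for all }j\text{ and all }z\in D(\omega_0,N^{-16}).\tag{5}$$
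Let $G_q$ be the set of these $\omega_0$ that are also $q$-dense. By Lemma 1 and Borel–Cantelli, almost every frequency lies in $G_q$ for all large $q$.

**Step 3: move the fast variable.** Fix $k$ with $|k|\ge N^{16}$. Divide $\mathbb T^b$ into cubes of side $h=1/(q|k|)$, and let $Q$ be a cube containing a point $\omega_0\in G_q$. Fix $j$, put $S=\|F_j(\omega_0)\|\ge1$, and define
$$g(z)=A_n(kz,z,E_j(z)),\qquad z\in D(\omega_0,9h)\subset D(\omega_0,N^{-16}).$$
On this polydisc $|\operatorname{Im}kz|<9/q$. Also $S_n(z,E_j(z))\le\frac32S$ by (5). So (2) gives
$$\|g(z)\|\le Se^{Cn/q}.\tag{6}$$

We now find one real point with a matching lower bound. Choose $\theta^*\in\mathbb T^b$ with $\|A_n(\theta^*,\omega_0,E_j(\omega_0))\|=S$. Since $\omega_0$ is $q$-dense, there is an integer $k'$ with
$$|k'|\ge|k|,\qquad |k'-k|\le q^a=n/q,\qquad \operatorname{dist}(k'\omega_0,\theta^*)\le1/q.$$
Hence there is a real $\omega_1$ with $|\omega_1-\omega_0|\le h$ and $k'\omega_1=\theta^*$ in $\mathbb T^b$. By (5),
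$$\|A_n(\theta^*,\omega_1,E_j(\omega_1))\|\ge S/2.$$
Since $k\omega_1=\theta^*+(k-k')\omega_1$, inequality (3) gives
$$\|g(\omega_1)\|\ge Se^{-Cn/q}.\tag{7}$$

Take the same $C$ in (6) and (7). Apply Lemma 5 to $g/(Se^{Cn/q})$ with $x=\omega_1$, $r=2h$, $K=2Cn/q$ and $\lambda=n/\sqrt q$. It shows that $\|g\|\ge Se^{-n/\sqrt q}$ on $Q$, outside a set of measure $Ce^{-c\sqrt q}\operatorname{mes}Q$. Off that set,
$$\delta_n(k\omega,\omega,E_j(\omega))\le n/\sqrt q+\log\tfrac32 .\tag{8}$$

**Step 4: sum.** Sum over $j$, over the cubes meeting $G_q$, and over $N^{16}\le|k|\le N^{18}$. The points of $G_q$ at which (8) fails for some $j$ and $k$ form a set of measure at most $CN^{19}e^{-c\sqrt q}$. This is summable in $q$, because $N$ is a fixed power of $q$. So for almost every $\omega$ and all large $q$, (8) holds for all these $j$ and $k$.

Finally, if $E$ satisfies (4), then $|E-E_j(\omega)|\le2e^{-n^2}$ for some $j$. By (1) and $\|A_n\|\ge1$, replacing $E_j(\omega)$ by $E$ changes the deficit by at most $4e^{Cn-n^2}$. The proposition follows. ∎

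## 6. Proof of the Theorem

Let $\omega$ satisfy the conclusions of Lemma 1 and Proposition 7.

**Decay.** Let $L_d(\omega,E)>0$, and let $\Phi\neq0$ be a polynomially bounded solution. By Lemma 4, (4) holds for all large $q$. Proposition 7 and Lemma 3 then give
$$\|\Psi_k\|\le e^{-n(L_d-o(1))}\max(\|\Psi_{k-n}\|,\|\Psi_{k+n}\|),\qquad N^{16}\le|k|\le N^{18},\tag{9}$$
uniformly in $k$ as $q\to\infty$.

Given $l\in\mathbb Z$ with $|l|$ large, choose $q$ with $N(q)^{17}\le|l|<N(q+1)^{17}$. Then $2|l|\le N^{18}$, because $N(q+1)/N(q)\to1$. Starting at $l$, we can therefore iterate (9) a total of $J=\lfloor(|l|-N^{16})/n\rfloor$ times. Since $Jn=(1-o(1))|l|$, we get
$$\|\Psi_l\|\le e^{-(L_d-o(1))|l|}\max_{|k|\le2|l|}\|\Psi_k\|.$$
The maximum grows at most polynomially in $|l|$, and $\|\Phi_l\|\le C\|\Psi_l\|$. This proves the decay estimate.

**Pure point spectrum.** This follows from Schnol's theorem, whose proof we recall. Let $\Pi$ be the spectral resolution of $H=H_{0,\omega}$, with $d\times d$ blocks $\Pi_{kl}$. The finite measure $\mu=\sum_k(1+k^2)^{-1}\operatorname{tr}\Pi_{kk}$ has the same null sets as $\Pi$. Put $Z_{kl}=d\Pi_{kl}/d\mu$. For $\mu$-almost every $E$, the infinite matrix $Z(E)$ is positive semidefinite and satisfies
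$$HZ=EZ,\qquad \sum_k(1+k^2)^{-1}\operatorname{tr}Z_{kk}=1 .$$
Thus $Z\ne0$ and $\|Z_{kl}\|^2\le(1+k^2)(1+l^2)$. Any non-zero column of $Z$ is therefore a polynomially bounded solution.

By the decay estimate, $\mu$-almost every $E$ with $L_d(\omega,E)>0$ is an eigenvalue. There are only countably many eigenvalues, so the spectrum is pure point in $\{E:L_d(\omega,E)>0\}$. The corresponding eigenfunctions are bounded, so the decay estimate applies to all of them. ∎

## References

[B] J. Bourgain, *Green's Function Estimates for Lattice Schrödinger Operators and Applications*, Ann. of Math. Stud. 158, Princeton University Press, 2005.

[BG] J. Bourgain and M. Goldstein, On nonperturbative localization with quasi-periodic potential, *Ann. of Math.* 152 (2000), 835–879.

[BJ] J. Bourgain and S. Jitomirskaya, Anderson localization for the band model, in *Geometric Aspects of Functional Analysis*, Lecture Notes in Math. 1745 (2000), 67–79.

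[BN] G. Binyamini and D. Novikov, Complex cellular structures, *Ann. of Math.* 190 (2019), 145–248.

[CSZ] H. Cao, Y. Shi and Z. Zhang, Anderson localization and Hölder continuity of the integrated density of states for analytic quasiperiodic Schrödinger operators, arXiv:2603.07180.

[DF] H. Donnelly and C. Fefferman, Nodal sets of eigenfunctions on Riemannian manifolds, *Invent. Math.* 93 (1988), 161–183.

[F] A. Furman, On the multiplicative ergodic theorem for uniquely ergodic systems, *Ann. Inst. H. Poincaré Probab. Statist.* 33 (1997), 797–815.

[GS] M. Goldstein and W. Schlag, On resonances and the formation of gaps in the spectrum of quasi-periodic Schrödinger equations, *Ann. of Math.* 173 (2011), 337–475.

[HS1] R. Han and W. Schlag, Non-perturbative localization on the strip and Avila's almost reducibility conjecture, arXiv:2306.15122.

[HS2] R. Han and W. Schlag, Non-perturbative localization for quasi-periodic Jacobi block matrices, arXiv:2309.03423.

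[K] S. Klein, Anderson localization for one-frequency quasi-periodic block Jacobi operators, *J. Funct. Anal.* 273 (2017), 1140–1164.

[LWYZ] X. Li, Z. Wang, J. You and Q. Zhou, Transfer operators, canonical center dynamics, and spectral applications for long-range operators, arXiv:2606.29154.

[MS] D. Macera and S. Sodin, Anderson localisation for quasi-one-dimensional random operators, arXiv:2110.00097.
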